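\documentclass[reqno,oneside,10pt]{amsart}

\usepackage{amssymb,mathptmx,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\tl}[1]{\mathsf{TL}_{#1}}
\newcommand{\bnk}[1]{\mathsf{b}_{#1}}
\newcommand{\Dia}[1]{\mathsf{D}_{#1}}
\newcommand{\Cell}[2]{\mathsf{S}_{#1}^{#2}}
\newcommand{\Radi}[2]{\mathsf{R}_{#1}^{#2}}
\newcommand{\Irre}[2]{\mathsf{I}_{#1}^{#2}}
\newcommand{\Proj}[2]{\mathsf{P}_{#1}^{#2}}
\newcommand{\gram}{\mathcal{G}}
\newcommand{\base}{\mathfrak{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the structure theorem for seam algebras}
\author{Claude}
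\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible, standard and principal modules of the boundary seam algebras $\bnk{n,k}(q+q^{-1})$ were determined by Langlois-R\'emillard and Saint-Aubin. A short and self-contained proof of their theorem is given. It rests on one identity: for two standard modules with neighboring labels in a reflection orbit, the multiplicities of $q$ as a zero of the two Gram determinants add up to the dimension of the module with the larger label. This identity produces a morphism between the two modules and forces its kernel and image to be their radicals. The representation theory of the Temperley-Lieb algebras is not assumed. It is recovered as the case $k=0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This article gives a new proof of the theorem of Langlois-R\'emillard and Saint-Aubin \cite{LRSA} on the boundary seam algebras $\bnk{n,k}(\beta=q+q^{-1})$. The theorem decides when these algebras are semisimple, lists their irreducible modules, and places their standard and principal modules in short exact sequences.

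The seam algebras are due to Morin-Duchesne, Rasmussen and Ridout \cite{MDRR}, who used them to describe boundary conditions of loop models. They are cut out of the Temperley-Lieb algebras by a Wenzl-Jones projector, and their modules have so far been studied mostly through this relationship. The proof in \cite{LRSA} imports three substantial results: the structure theorem for the Temperley-Lieb algebras at roots of unity, the explicit morphisms of Graham and Lehrer \cite{GL98}, and the closed formula of \cite{MDRR} for the Gram determinants. It combines them with a recursion for the Gram matrices and a diagrammatic construction of cyclic vectors. Spencer \cite{SpVal} later studied seam algebras in any characteristic by a general method of idempotent truncation, which again starts from the known Temperley-Lieb theory. Flores and Peltola \cite{FP} obtained the irreducible modules and bases of the radicals for a larger family of algebras by recoupling theory.

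Truncation by an idempotent is a short argument, but it leaves the main work in the Temperley-Lieb theorem. The proofs of that theorem use families of idempotents \cite{Martin,GW}, a hook formula for morphisms \cite{GL98}, or a central element \cite{RSA,SpMod}. The proof below uses none of these and treats the two families at once. Apart from textbook facts on finite-dimensional algebras, it takes for granted only the basic properties \eqref{eq:WJ} of the Wenzl-Jones projectors.

The idea is to count the zeros of the Gram determinants with their multiplicities. Let $\nu^d$ be the multiplicity of $q$ as a zero of the determinant for the standard module $\Cell{}d$, and let $d^+$ be the next label in the orbit of $d$. An easy induction gives
\begin{equation}\label{eq:key}
\nu^d+\nu^{d^+}=\dim\Cell{}{d^+}.
\end{equation}
On diagrams with $d^+$ and $d^+-2$ points, this identity provides a vector that defines a morphism $\Cell{}{d^+}\to\Cell{}d$. The vector never has to be computed. On diagrams of any size, the same identity then leaves only one possibility for the kernel and the image of the morphism.

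Several ingredients are borrowed. The cellular arguments are those of Graham and Lehrer \cite{GL96} and K\"onig and Xi \cite{KX}. The recursion for the Gram determinants goes back to James and Murphy \cite{JM}, Westbury \cite{West}, and Ridout and Saint-Aubin \cite{RSA}, and its seam version is in \cite{LRSA}. Bounding a radical by the order of a zero is the first step of Jantzen's method \cite{Jan}; see \cite{MSS} for Jantzen filtrations of Temperley-Lieb modules. Our morphism has the same form as that of \cite{GL98}, and looking for a morphism at the smallest possible size is a standard device \cite{CMPX,SpMod}. The closest argument is that of \cite{RSA}, which also identifies the Temperley-Lieb radicals through a morphism and a count of dimensions, but obtains the morphism from a Jordan block of a central element on an induced module. What is new here, to our knowledge, is the use of \eqref{eq:key} for both tasks.

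Section \ref{sec:results} contains the definitions and the statement of the theorem. Section \ref{sec:cell} sets up the cellular structure and the recursion. Section \ref{sec:root} proves \eqref{eq:key} and deduces the theorem, and section \ref{sec:conclusion} records where each hypothesis was used.

\section{Definitions and main result}\label{sec:results}

Fix $q\in\CC^\times$ and put $\beta=q+q^{-1}$ and $[j]_q=(q^j-q^{-j})/(q-q^{-1})$. Let $\ell$ be the multiplicative order of $q^2$, with $\ell=\infty$ if $q$ is not a root of unity. Throughout,
\begin{equation}\label{eq:range}
n\geq0,\qquad 0\leq k<\ell,\qquad \ell\geq2.
\end{equation}
This contains the range $n\geq1$, $2\leq k<\ell$ considered in \cite{LRSA}.

\subsection{Diagrams and projectors}

An $(N,M)$-diagram is a non-crossing pairing of $N$ points on the left side of a rectangle and $M$ points on its right side. Points are numbered from the top. Let $\Dia{N,M}$ be the vector space with these diagrams as a basis. Concatenation, with a factor $\beta$ for each closed loop, gives products $\Dia{N,M}\times\Dia{M,L}\to\Dia{N,L}$. The Temperley-Lieb algebra is $\tl N=\Dia{N,N}$, with unit $\Id_N$. We write $x^*$ for the left-right reflection of $x$, and $x\otimes y$ for $x$ drawn above $y$.

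A diagram is \emph{monic} if no link joins two of its right points. The only monic $(M,M)$-diagram is $\Id_M$. A non-monic $(N,M)$-diagram has a link between two adjacent right points, so it lies in $\Dia{N,M-2}\Dia{M-2,M}$. Let $C_d$ be the monic $(d+2,d)$-diagram in which the two top left points are linked.

Suppose that $[j]_q\neq0$ for $1\leq j\leq m$. The Wenzl-Jones projector $P_m\in\tl m$ \cite{Jones,Wenzl,KL} is an idempotent in which $\Id_m$ has coefficient $1$. It satisfies
\begin{equation}\label{eq:WJ}
P_m^*=P_m,\qquad xP_m=0\ \text{ for every non-monic diagram }x,\qquad
C_{m-1}^*(\Id_1\otimes P_m)C_{m-1}=\frac{[m+1]_q}{[m]_q}P_{m-1},
\end{equation}
the last identity being for $m\geq1$. Its coefficients are rational functions of $q$ whose denominators are products of the $[j]_q$ with $j\leq m$.

\subsection{The seam algebras and their standard modules}

Let $\Cell Nd$ be the quotient of $\Dia{N,d}$ by the span of the non-monic diagrams. Left multiplication by $x\in\Dia{N,M}$ maps $\Cell Md$ to $\Cell Nd$. For $v,w\in\Cell Nd$, let $\langle v,w\rangle$ be the coefficient of $\Id_d$ in $v^*w$. This bilinear form is well defined and symmetric, and $\langle v,xw\rangle=\langle x^*v,w\rangle$. Its radicals $\Radi Nd\subset\Cell Nd$ therefore satisfy
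\begin{equation}\label{eq:stable}
\Dia{N,M}\,\Radi Md\subset\Radi Nd.
\end{equation}

Put $p=\Id_n\otimes P_k$. The \emph{seam algebra} and its \emph{standard} (or cellular) \emph{modules} are
\[
\bnk{n,k}=p\,\tl{n+k}\,p\qquad\text{and}\qquad\Cell{n,k}d=p\,\Cell{n+k}d.
\]
The radical $\Radi{n,k}d$ of the restriction of the form to $\Cell{n,k}d$ is a submodule, and we set $\Irre{n,k}d=\Cell{n,k}d/\Radi{n,k}d$. For $k=0$ one recovers $\tl n$, $\Cell nd$ and $\Radi nd$. The two sets of labels are
\[
\Delta_{n,k}=\{d\geq0\mid |d-k|\leq n,\ d\equiv n+k\bmod 2\},\qquad
\Delta^0_{n,k}=\{d\in\Delta_{n,k}\mid\Irre{n,k}d\neq0\}.
\]
Thus $d\in\Delta^0_{n,k}$ when the form on $\Cell{n,k}d$ is not identically zero. For such a $d$, the projective cover of $\Irre{n,k}d$ is denoted by $\Proj{n,k}d$. A module whose label is outside $\Delta_{n,k}$ is zero, by lemma \ref{lem:basis} if the label is non-negative and by convention otherwise.

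\subsection{The structure theorem}

An integer $d$ is \emph{critical} if $[d+1]_q=0$. Suppose that $\ell<\infty$, so that this means $\ell\mid d+1$. For a non-critical $d$, let $d^+$ and $d^-$ be its reflections through the nearest critical integers above and below it. These are the two neighbors of $d$ in its orbit under the reflections through critical integers. Note that
\begin{equation}\label{eq:above}
d^+\geq\ell>k\qquad\text{for every non-critical }d\geq0.
\end{equation}
The parameter $q$ is \emph{generic} if $\ell=\infty$ or if $\Delta_{n,k}$ contains no pair $d,d^+$. Since $\Delta_{n,k}$ consists of consecutive integers of one parity, the second condition says that no non-critical orbit meets $\Delta_{n,k}$ twice.

\begin{theorem}[Langlois-R\'emillard and Saint-Aubin, \cite{LRSA}]\label{thm:main}
The modules $\Irre{n,k}d$, $d\in\Delta^0_{n,k}$, are irreducible and pairwise non-isomorphic, and every irreducible $\bnk{n,k}$-module is isomorphic to one of them.

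\noindent (a) If $q$ is generic, then $\bnk{n,k}$ is semisimple, $\Delta^0_{n,k}=\Delta_{n,k}$, and $\Cell{n,k}d=\Irre{n,k}d$ for all $d$.

\noindent (b) If $q$ is not generic, then $\bnk{n,k}$ is not semisimple. For a critical $d\in\Delta_{n,k}$, one has $\Cell{n,k}d=\Irre{n,k}d\simeq\Proj{n,k}d$. For a non-critical $d\in\Delta_{n,k}$, one has $\Radi{n,k}d\simeq\Irre{n,k}{d^+}$, and there are exact sequences
\begin{align}
0\longrightarrow\Irre{n,k}{d^+}\longrightarrow\ &\Cell{n,k}d\longrightarrow\Irre{n,k}d\longrightarrow0,\label{eq:sesS}\\
0\longrightarrow\Cell{n,k}{d^-}\longrightarrow\ &\Proj{n,k}d\longrightarrow\Cell{n,k}d\longrightarrow0\qquad(d\in\Delta^0_{n,k}).\label{eq:sesP}
\end{align}
For $d\in\Delta^0_{n,k}$, the first does not split if $d^+\in\Delta_{n,k}$, and the second does not split if $d^-\in\Delta_{n,k}$.
\end{theorem}

\noindent In the cases left out of the last sentence, an end term vanishes and the sequence is just an isomorphism.

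\section{The cellular structure of \texorpdfstring{$\bnk{n,k}$}{b(n,k)}}\label{sec:cell}

The results of this section are known, and their short proofs are included. The indices $n,k$ are dropped when they are fixed.

\subsection{Bases and irreducible modules}

Let $\base_n^d$ be the set of monic $(n+k,d)$-diagrams with no link between two of the $k$ bottom left points, and put $s_n^d=\dim\Cell{n,k}d$. The set $\base_n^{-1}$ is empty.

\begin{lemma}\label{lem:basis}
Let $d\geq0$. The vectors $pw$, $w\in\base_n^d$, form a basis of $\Cell{n,k}d$. For $n\geq1$,
\begin{equation}\label{eq:split}
\base_n^d=\{\Id_1\otimes u\mid u\in\base_{n-1}^{d-1}\}\ \sqcup\ \{(\Id_1\otimes u)C_d\mid u\in\base_{n-1}^{d+1}\}
\end{equation}
and $s_n^d=s_{n-1}^{d-1}+s_{n-1}^{d+1}$. Moreover $s_0^d=\delta_{d,k}$, and $s_n^d\neq0$ if and only if $d\in\Delta_{n,k}$.
\end{lemma}

\begin{proof}
By \eqref{eq:WJ}, $p$ kills the monic diagrams outside $\base_n^d$. If $w\in\base_n^d$, then $pw-w$ is a combination of diagrams outside $\base_n^d$, because every diagram of $P_k$ other than $\Id_k$ has a link between two left points. This proves the first claim.

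The top left point of a diagram in $\base_n^d$ is joined either to the right side or to another left point. Erase it in both cases, and in the second case make its partner the start of a new top through line. This gives bijections of the two kinds of diagrams with $\base_{n-1}^{d-1}$ and $\base_{n-1}^{d+1}$, hence \eqref{eq:split}. For $n=0$ the only diagram is $\Id_k$. So $s_n^d$ counts the walks from $k$ to $d$ with $n$ steps $\pm1$ on the non-negative integers, and such a walk exists exactly when $d\in\Delta_{n,k}$.
\end{proof}

Let $J^d$ be the ideal of $\tl{n+k}$ spanned by the diagrams with at most $d$ through lines. A diagram with exactly $d$ through lines is $vw^*$ for a unique pair of monic $(n+k,d)$-diagrams $v,w$. Hence $v\otimes w\mapsto vw^*$ identifies $\Cell{n+k}d\otimes_\CC\Cell{n+k}d$ with $J^d/J^{d-1}$. Multiplying by $p$ on both sides shows that the ideals $B^d=pJ^dp$ of $B=\bnk{n,k}$ satisfy
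\begin{equation}\label{eq:layers}
B^d/B^{d-1}\simeq\Cell{}d\otimes_\CC\Cell{}d,\qquad\text{with}\quad a(v\otimes w)b^*=av\otimes bw\quad\text{for }a,b\in B.
\end{equation}
The ideal $B^{d-1}$ kills $\Cell{}d$, and $B^d/B^{d-1}$ acts on it by
\begin{equation}\label{eq:rankone}
(vw^*)u=\langle w,u\rangle v,\qquad u,v,w\in\Cell{}d.
\end{equation}

\begin{proposition}\label{prop:simples}
For $d\in\Delta^0$, the radical $\Radi{}d$ is the unique maximal submodule of $\Cell{}d$. Each irreducible $B$-module is isomorphic to $\Irre{}d$ for exactly one $d\in\Delta^0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rankone}, every $u\notin\Radi{}d$ generates $\Cell{}d$, which is the first claim. The same equation shows that $d$ is the least integer with $B^d\Irre{}d\neq0$, so distinct labels give non-isomorphic modules.

Let $\mathsf L$ be irreducible and let $d$ be least with $B^d\mathsf L\neq0$. For suitable $w\in\Cell{}d$ and $x\in\mathsf L$, the morphism $\Cell{}d\to\mathsf L$, $v\mapsto(vw^*)x$, is non-zero and hence onto. Then $B^d\Cell{}d\neq0$. So $d\in\Delta^0$ by \eqref{eq:rankone}, and $\mathsf L\simeq\Irre{}d$.
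\end{proof}

\subsection{A recursion for the Gram determinants}

In this subsection $q$ is replaced by an indeterminate $t$ and $\CC$ by $\CC(t)$, so that all the projectors $P_m$ exist. Let $\gram_n^d(t)$ be the matrix with entries $\langle pv,pw\rangle$, $v,w\in\base_n^d$. An empty matrix has determinant $1$. Since $\gram_0^k=(1)$, we have $\det\gram_0^d=1$ for all $d$.

\begin{lemma}\label{lem:det}
For $n\geq1$ and $d\geq0$,
\[
\det\gram_n^d=\Big(\frac{[d+2]_t}{[d+1]_t}\Big)^{s_{n-1}^{d+1}}\det\gram_{n-1}^{d-1}\,\det\gram_{n-1}^{d+1}.
\]
\end{lemma}

\begin{proof}
Write $p=\Id_1\otimes p'$. By \eqref{eq:split}, the basis of $\Cell{n,k}d$ consists of the vectors $a_u=\Id_1\otimes p'u$, $u\in\base_{n-1}^{d-1}$, and $b_u=(\Id_1\otimes p'u)C_d$, $u\in\base_{n-1}^{d+1}$. Replace each $b_u$ by
\[
b_u'=(\Id_1\otimes p'uP_{d+1})C_d.
\]
The difference $b'_u-b_u$ is a combination of terms $(\Id_1\otimes p'u)(\Id_1\otimes x)C_d$, where the diagram $x$ links two right points $i$ and $i+1$. If $i\geq2$, then $(\Id_1\otimes x)C_d$ is non-monic and the term vanishes. If $i=1$, then the top link of $(\Id_1\otimes x)C_d$ straightens to a through line and the term lies in the span of the $a_v$. So the change of basis is unitriangular.

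Clearly $\langle a_v,a_u\rangle=\langle p'v,p'u\rangle$. The other products follow from \eqref{eq:WJ}:
\begin{align*}
a_v^*\,b'_u&=(\Id_1\otimes v^*p'uP_{d+1})C_d=0,\\
(b'_v)^*\,b'_u&=C_d^*(\Id_1\otimes P_{d+1}v^*p'uP_{d+1})C_d=\langle p'v,p'u\rangle\,\frac{[d+2]_t}{[d+1]_t}\,P_d.
\end{align*}
In the first line, $v^*p'u\in\Dia{d-1,d+1}$ contains no monic diagram. In the second, $v^*p'u$ is $\langle p'v,p'u\rangle\Id_{d+1}$ plus non-monic diagrams. The new Gram matrix is thus block diagonal, with blocks $\gram_{n-1}^{d-1}$ and $\frac{[d+2]_t}{[d+1]_t}\gram_{n-1}^{d+1}$.
\end{proof}

In particular $\det\gram_n^d(t)$ is a non-zero rational function. Because $k<\ell$, the entries of $\gram_n^d(t)$ are regular at $t=q$, and $\gram_n^d(q)$ is the Gram matrix of the complex module $\Cell{n,k}d$. Let $\nu_n^d\geq0$ be the order of vanishing of $\det\gram_n^d(t)$ at $t=q$. Then
\begin{equation}\label{eq:bound}
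\dim\Radi{n,k}d\leq\nu_n^d,\qquad\text{and}\qquad\Radi{n,k}d=0\iff\nu_n^d=0.
\end{equation}
For the inequality, pass to a basis, independent of $t$, that contains a basis of $\ker\gram_n^d(q)$. Then $\dim\Radi{n,k}d$ columns of the matrix are divisible by $t-q$.

Put $\epsilon_d=1$ if $d$ is critical and $\epsilon_d=0$ otherwise. The zeros of $[j]_t$, $j\geq1$, are simple, so lemma \ref{lem:det} gives
\begin{equation}\label{eq:nu}
\nu_n^d=\nu_{n-1}^{d-1}+\nu_{n-1}^{d+1}+(\epsilon_{d+1}-\epsilon_d)\,s_{n-1}^{d+1}\qquad(n\geq1,\ d\geq0),
\end{equation}
with $\nu_0^d=\nu_n^{-1}=0$. If $\ell=\infty$, it follows that all the $\nu_n^d$ vanish.

\section{The modules of \texorpdfstring{$\bnk{n,k}$}{b(n,k)} at a root of unity}\label{sec:root}

Until the final proof of this section, $\ell$ is finite.

\subsection{Multiplicities of the zeros}

\begin{proposition}\label{prop:key}
Let $d\geq0$. If $d$ is critical, then $\nu_n^d=0$. Otherwise $\nu_n^d+\nu_n^{d^+}=s_n^{d^+}$.
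\end{proposition}

\begin{proof}
The two statements are proved together by induction on $n$. For $n=0$ every term vanishes, because $d^+\neq k$ by \eqref{eq:above}. Let $n\geq1$, and write $\nu^j$ and $s^j$ for $\nu_{n-1}^j$ and $s_{n-1}^j$.

If $d$ is critical, then $d+1$ is not and $(d-1)^+=d+1$. So \eqref{eq:nu} gives $\nu_n^d=\nu^{d-1}+\nu^{d+1}-s^{d+1}=0$.

If $d$ is not critical, put $e=d^+$. Adding the relations \eqref{eq:nu} for $d$ and $e$ gives
\[
\nu_n^d+\nu_n^e=\big(\nu^{d+1}+\nu^{e-1}+\epsilon_{d+1}s^{d+1}\big)+\big(\nu^{d-1}+\nu^{e+1}+\epsilon_{e+1}s^{e+1}\big).
\]
Either $d+1$ is non-critical and $(d+1)^+=e-1$, or $d+1=e-1$ is critical. In both cases the first bracket equals $s^{e-1}$ by induction. Either $d-1$ is non-critical and $(d-1)^+=e+1$, or $d-1$ and $e+1$ are both critical (as happens for $d=0$). In both cases the second bracket equals $s^{e+1}$. The sum is $s^{e-1}+s^{e+1}=s_n^e$.
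\end{proof}

\subsection{The radicals of the standard modules}

By \eqref{eq:bound} and proposition \ref{prop:key}, $\Radi{n,k}d=0$ when $d$ is critical. The next proposition determines the other radicals.

\begin{proposition}\label{prop:radical}
If $d\geq0$ is not critical, then $\Radi{n,k}d\simeq\Irre{n,k}{d^+}$ and $\dim\Radi{n,k}d=\nu_n^d$.
\end{proposition}

\begin{proof}
Put $e=d^+$.

\smallskip\noindent\emph{A vector killed by all non-monic diagrams.} Apply proposition \ref{prop:key} with $k=0$. On $e-2$ points it reads $\nu_{e-2}^d+\nu_{e-2}^e=0$, so $\Radi{e-2}d=0$. On $e$ points it reads $\nu_e^d+\nu_e^e=1$, and $\nu_e^e=0$ because $\gram_e^e=(1)$. By \eqref{eq:bound} there is thus a non-zero $r\in\Radi ed$. Every non-monic $(N,e)$-diagram $x$ kills $r$, since \eqref{eq:stable} gives
\[
xr\in\Dia{N,e-2}\Dia{e-2,e}\,\Radi ed\subset\Dia{N,e-2}\,\Radi{e-2}d=0.
\]

\smallskip\noindent\emph{The morphism.} Return to the given $n$ and $k$. By the previous step, $w\mapsto wr$ is a well-defined morphism of $\tl{n+k}$-modules from $\Cell{n+k}e$ to $\Cell{n+k}d$. It restricts to a morphism of $\bnk{n,k}$-modules
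\[
\theta:\Cell{n,k}e\longrightarrow\Cell{n,k}d,\qquad\theta(w)=wr.
\]
By \eqref{eq:stable}, $\im\theta\subset\Radi{n,k}d$. For $v,w\in\Cell{n,k}e$, the product $v^*w$ is $\langle v,w\rangle\Id_e$ plus non-monic diagrams, so $v^*\theta(w)=\langle v,w\rangle r$. As $r\neq0$, this shows that $\ker\theta\subset\Radi{n,k}e$.

\smallskip\noindent\emph{The count.} These two inclusions, the bound \eqref{eq:bound} and proposition \ref{prop:key} give
\[
\nu_n^d\ \geq\ \dim\Radi{n,k}d\ \geq\ \dim\im\theta\ =\ s_n^e-\dim\ker\theta\ \geq\ s_n^e-\dim\Radi{n,k}e\ \geq\ s_n^e-\nu_n^e\ =\ \nu_n^d.
\]
Equality holds throughout. Hence $\im\theta=\Radi{n,k}d$ and $\ker\theta=\Radi{n,k}e$, and $\theta$ induces the required isomorphism.
\end{proof}

The statements on splitting need to know that this radical is not zero.

\begin{lemma}\label{lem:nonzero}
If $e\in\Delta_{n,k}$ and $e>k$, then $e\in\Delta_{n,k}^0$.
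\end{lemma}

\begin{proof}
Let $z=C_0\otimes\dots\otimes C_0$ be a column of $(n+k-e)/2$ arcs, and put $v=z\otimes\Id_e$ and $w=\Id_1\otimes z\otimes\Id_{e-1}$. In $v^*pw$ the arcs form a single zigzag, which avoids $P_k$ because $e-1\geq k$. So $v^*pw=\Id_{e-k}\otimes P_k$ and $\langle pv,pw\rangle=1$.
\end{proof}

The dimensions found in \cite{LRSA}, which are not needed for theorem \ref{thm:main}, also follow.

\begin{corollary}
For a non-critical $d\geq0$ and $n\geq1$,
\[
\dim\Irre{n,k}d=s_n^d-s_n^{d^+}+s_n^{d^{++}}-\cdots=\dim\Irre{n-1,k}{d-1}+(1-\epsilon_{d+1})\dim\Irre{n-1,k}{d+1}.
\]
\end{corollary}

\begin{proof}
We now have $\dim\Irre{n,k}j=s_n^j-\nu_n^j$ for all $n$ and $j$. The first expression comes from iterating proposition \ref{prop:key}. The second comes from subtracting \eqref{eq:nu} from the recursion for $s_n^d$, since $\nu_{n-1}^{d+1}=0$ when $\epsilon_{d+1}=1$.
\end{proof}

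As an example, take $\bnk{4,2}$ with $\ell=3$. The standard modules with $d=0,2,4,6$ have dimensions $3,6,4,1$. The label $2$ is critical, while $0^+=4$, $4^+=6$ and $6^+=10$. Proposition \ref{prop:key} gives in turn $\nu_4^6=0$, $\nu_4^4=1$ and $\nu_4^0=3$. So $\Radi{4,2}4\simeq\Irre{4,2}6$ has dimension $1$, and $\Radi{4,2}0\simeq\Irre{4,2}4$ is the whole of $\Cell{4,2}0$. In particular $0\notin\Delta_{4,2}^0$.

\subsection{The principal modules}

\begin{proposition}\label{prop:proj}
Let $d\in\Delta^0$. If $d$ is critical, then $\Proj{}d\simeq\Cell{}d$. Otherwise there is an exact sequence \eqref{eq:sesP}.
\end{proposition}

\begin{proof}
Choose a primitive idempotent $f\in B$ with $Bf\simeq\Proj{}d$. For any finite-dimensional module $\mathsf M$, the dimension of $f\mathsf M$ is the multiplicity of $\Irre{}d$ as a composition factor of $\mathsf M$. The radicals being known, $f\Cell{}e$ has dimension $1$ if $e=d$, or if $d$ is non-critical and $e=d^-\in\Delta$. It is zero for every other $e$.

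The idempotent $f^*$ is also primitive, so $Bf^*$ is projective and indecomposable. By \eqref{eq:layers}, its increasing filtration by the submodules $B^ef^*$ has quotients $\Cell{}e\otimes_\CC f\Cell{}e$. Hence $Bf^*$ maps onto $\Cell{}d$, with kernel $0$ if $d$ is critical and $\Cell{}{d^-}$ otherwise. In particular $Bf^*$ maps onto $\Irre{}d$, and so $Bf^*\simeq\Proj{}d$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The irreducible modules are given by proposition \ref{prop:simples}.

Let $q$ be generic and $d\in\Delta$. Then $\nu_n^d=0$. This follows from \eqref{eq:nu} if $\ell=\infty$, and otherwise from proposition \ref{prop:key}, since $d$ is critical or $s_n^{d^+}=0$. Thus $\Cell{}d=\Irre{}d\neq0$. By \eqref{eq:layers}, $\dim B=\sum_d(\dim\Irre{}d)^2$, so $B$ is semisimple. This proves (a).

Let $q$ be non-generic. The statement on critical labels, the isomorphism $\Radi{}d\simeq\Irre{}{d^+}$ and the two sequences come from propositions \ref{prop:key}, \ref{prop:radical} and \ref{prop:proj}. For $d\in\Delta^0$, the middle terms $\Cell{}d$ and $\Proj{}d$ each have a unique maximal submodule and are thus indecomposable, and the right terms are non-zero. The left term of \eqref{eq:sesS} is non-zero when $d^+\in\Delta$, by \eqref{eq:above} and lemma \ref{lem:nonzero}. That of \eqref{eq:sesP} is non-zero when $d^-\in\Delta$, by lemma \ref{lem:basis}. In these cases the sequences do not split.

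Finally $\Delta$ contains a pair $d,d^+$. Then $d^+\in\Delta^0$ and the sequence \eqref{eq:sesP} for $\Proj{}{d^+}$ does not split, so $B$ is not semisimple.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Three features of the proof show how far it reaches.

\smallskip\noindent (1) The seam enters the recursions only through the initial condition $s_0^d=\delta_{d,k}$. The hypothesis $k<\ell$ makes $P_k$ regular at $t=q$, and it gives the inequality $d^+>k$ used at the start of the induction and in the application of lemma \ref{lem:nonzero}. As in \cite{LRSA}, the algebras with $k=\ell$, which are defined only by generators and relations, are not covered.

\smallskip\noindent (2) The parameter $\beta$ is never assumed to be invertible. The case $k=0$ is therefore a complete proof of the structure theorem for $\tl n(q+q^{-1})$ at every $q\neq\pm1$, including $\beta=0$.

\smallskip\noindent (3) Characteristic zero is used in \eqref{eq:nu}, through the simplicity of the zeros of $[j]_t$. In positive characteristic these zeros can be multiple, and a standard module can have more than two composition factors \cite{SpMod,MSS}.

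\end{document}
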